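\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\Lc}{\mathcal L^{\mathrm c}}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[$\lambda$-brackets for minimal and short nilpotents]
{A short derivation of the $\lambda$-brackets of classical
$\mc W$-algebras for minimal and short nilpotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the formulas of De Sole, Kac and Valeri
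for the generators and the $\lambda$-brackets of the classical affine $\mc W$-algebras
of minimal and short nilpotent elements.
One identity, for the variation of the Lax operator in normal form,
shows that the coefficients of this operator lie in the $\mc W$-algebra
and also computes their $\lambda$-brackets, for every nilpotent element.
In the minimal and short cases the non-trivial bracket becomes a one-line expression
in a covariant derivative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{DSKV13} De Sole, Kac and Valeri recast the Drinfeld--Sokolov reduction \cite{DS85}
in terms of Poisson vertex algebras (PVA),
attaching a PVA $\mc W$ to each nilpotent element $f$ of a simple Lie algebra $\g$.
In the sequel \cite{DSKV14} they described $\mc W$ by generators and $\lambda$-brackets
for two kinds of $f$.
Include $f$ in an $\mf{sl}_2$-triple $\{e,2x,f\}$ and write $\g_j$ for the eigenspaces of $\ad x$.
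Then $f$ is \emph{minimal} when
$$
\g=\mb Ff\oplus\g_{-\frac12}\oplus\g_0\oplus\g_{\frac12}\oplus\mb Fe\,,
$$
and \emph{short} when
$$
\g=\g_{-1}\oplus\g_0\oplus\g_1\,.
$$
The two multiplication tables \cite[Thms.~4.4, 5.4]{DSKV14} are the main result of that paper,
and the input for its computation of integrable hierarchies.

Here we prove both tables, together with the formulas for the generators,
starting from the definition of $\mc W$
(Theorems \ref{thm:mingen}, \ref{thm:min}, \ref{thm:shortgen} and \ref{thm:short}).
The hierarchies are not discussed.
The idea is the following.
Each element of $\g_{\geq\frac12}$ and each element of $\mc W$ acts on the universal Lax operator
by an infinitesimal gauge transformation,
and this remains true after the operator is conjugated to normal form.
There, the parameter of the transformation is determined by its component in the centralizer $\g^f$.
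For an element of $\g_{\geq\frac12}$ this component is $0$,
which says that the coefficients of the normal form lie in $\mc W$.
For the generator attached to $a\in\g^f$ it can be taken to be $a$,
which gives the $\lambda$-brackets.
If $f$ is minimal or short, the parameter is found in one or two steps,
and we arrive at the one-line formulas \eqref{eq:mincompact} and \eqref{eq:shortcompact}.

The proof in \cite{DSKV14} quotes the structure theorem of \cite{DSKV13},
checks by hand that given differential polynomials lie in $\mc W$,
and expands their brackets, separately in each case.
A formula for all $f$ was later obtained in \cite[Thm.~5.3]{DSKV16},
again from the structure theorem, by first computing the part of each generator
that is linear in $[e,\g]$;
our \eqref{eq:series} is that formula in operator form.
Lee, Song and Suh \cite{LSS22} identified $\mc W$ with a modified Dirac reduction.
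In the setting of loop spaces, Dinar \cite{Din14}, extending \cite{CP92},
derived from Marsden--Ratiu reduction a recursive procedure for the brackets,
which is the closest predecessor of Theorem \ref{thm:general}(b).

The ingredients we use are classical.
The normal form is that of \cite{DS85}.
Reading $\mc W$-brackets from the gauge transformations that preserve it
is an idea of \cite{BFOFW90,FORTW92}.
The geometric series occurs for finite $\mc W$-algebras in \cite{dBT93} and \cite[Sec.~2]{DSKV16},
the covariant derivative goes back to \cite{BTvD91},
and the projection $\pi$ is used as in \cite{DSKV14}.
The simplification lies in deducing both the invariance of the generators and their brackets
from the same pair of statements, Lemmas \ref{lem:var} and \ref{lem:linear}.
As a result we need no prior structure theorem, no Dirac or Marsden--Ratiu reduction,
no formula for the linear part of the generators, and no uniqueness of the normal form.
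Only the Virasoro element is tested for invariance by hand.
Beyond the PVA axioms, the proof uses only the representation theory of $\mf{sl}_2$
and the formula for the derivative of an exponential.

The ground field $\mb F$ has characteristic $0$.

\section{Poisson vertex algebras}

A PVA is a commutative differential algebra $(\mc A,\partial)$ with a bilinear map
$\{\cdot\,_\lambda\,\cdot\}:\mc A\times\mc A\to\mc A[\lambda]$
such that each $\{g_\lambda\,\cdot\}$ is a derivation of the product, and
\begin{gather*}
\{g_\lambda\partial h\}=(\lambda+\partial)\{g_\lambda h\}\,,\qquad
\{g_\lambda h\}=-\{h_{-\lambda-\partial}g\}\,,\\
\{k_\lambda\{g_\mu h\}\}=\{\{k_\lambda g\}_{\lambda+\mu}h\}+\{g_\mu\{k_\lambda h\}\}\,;
\end{gather*}
see \cite{BDSK09}. We also write $h'=\partial h$ and $h^{(m)}=\partial^mh$.

For a vector space $\mf a$ with basis $\{y_j\}$, let $\mc V(\mf a)$
be the algebra of differential polynomials in the $y_j$.
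For any PVA structure on it, the axioms give
\begin{equation}\label{eq:master}
\{g_\lambda h\}=\sum_j\{{y_j}_{\,\lambda+\partial}\,h\}_\to\nabla_jg\,,
\qquad
\nabla_jg=\sum_{m\geq0}(-\lambda-\partial)^m\frac{\partial g}{\partial y_j^{(m)}}\,,
\end{equation}
where the arrow means that $\partial$ acts on the factor to its right.
The \emph{gradient} $\nabla g=\sum_jy_j\otimes\nabla_jg\in\mf a\otimes\mc V(\mf a)[\lambda]$
does not depend on the basis.

We call $L$ a \emph{Virasoro element} if
$\{L_\lambda L\}\in(\partial+2\lambda)L+\mb F\lambda^3+\mb F\lambda$.
An $L$-\emph{eigenvector} of weight $\Delta$ is an $h$ with
$\{L_\lambda h\}=(\partial+\Delta\lambda)h+O(\lambda^2)$;
it is \emph{primary} if the term $O(\lambda^2)$ is absent.
If eigenvectors generate the differential algebra, $L$ is an \emph{energy-momentum element}.

\section{Classical \texorpdfstring{$\mc W$}{W}-algebras and the Lax operator}

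\subsection{Setup and notation}

Fix a finite-dimensional simple Lie algebra $\g$,
a non-degenerate invariant symmetric form $(\cdot|\cdot)$,
and an $\mf{sl}_2$-triple $\{e,2x,f\}$; note that $(e|f)=2(x|x)$.
Elements of $\g_j$ have \emph{degree} $j$, and the largest degree is $d\geq1$.
Fix also $z\in\mb F$ and $s\in\g_d$, so that $[s,\g_{\geq\frac12}]=0$.
By $\mf{sl}_2$-theory, we have graded decompositions
$$
\g=\g^f\oplus[e,\g]=\g^e\oplus[f,\g]\,,
$$
with $\g^f\subset\g_{\leq0}$, $\g^e\subset\g_{\geq0}$ and $\g^f_0=\g^e_0$.
Moreover $\g^e=[e,\g]^\perp$ and $\g^f=[f,\g]^\perp$,
and $\ad f:[e,\g]\to[f,\g]$ is bijective.
Let $y\mapsto y^\sharp$ be the projection onto $\g^f$ along $[e,\g]$.
Extend the inverse of this bijection by zero on $\g^e$ to a map $K:\g\to\g$.
Then $K$ raises degrees by $1$, and
\begin{equation}\label{eq:K}
K\g^e=0\,,\qquad K[f,y]=y-y^\sharp\,,\qquad y-[f,Ky]\in\g^e\qquad(y\in\g)\,.
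\end{equation}
Let $\{a_i\}$, $\{a^i\}$ be dual bases of $\g^f_0$.
Let $\{v_k\}$, $\{v^k\}$ be bases of $\g_{\frac12}$ with $(f|[v_h,v^k])=\delta_{hk}$.
Thus $\{[f,v_k]\}$ is the basis of $\g_{-\frac12}$ dual to $\{v^k\}$.

For a differential algebra $R$ we work in the Lie algebra $\mb F\partial\ltimes(\g\otimes R)$,
where $[\partial,X]=X'$.
We abbreviate $y\otimes1$ to $y$, extend $(\cdot|\cdot)$, $\sharp$ and $K$ by $R$-linearity,
and let maps of $R$ act on the second factor.
The component of $X$ in $\g_j\otimes R$ is $X_j$.

\subsection{The algebra \texorpdfstring{$\mc W$}{W}}

The affine PVA is $\mc V(\g)$ with
\begin{equation}\label{eq:affine}
\{a_\lambda b\}_z=[a,b]+(a|b)\lambda+z(s|[a,b])\qquad(a,b\in\g)\,.
\end{equation}
Put $\mc V=\mc V(\g_{\leq\frac12})$.
Let $\rho:\mc V(\g)\to\mc V$ be the homomorphism of differential algebras
which fixes $\g_{\leq\frac12}$ and sends $m\in\g_{\geq1}$ to $(f|m)$.
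Write $\delta_gh=\rho\{g_\lambda h\}_z$. As in \cite{DSKV13}, define
$$
\mc W=\{h\in\mc V\mid\delta_nh=0\text{ for all }n\in\g_{\geq\frac12}\}\,,
\qquad
\{g_\lambda h\}_{z,\rho}=\delta_gh\quad(g,h\in\mc W)\,.
$$
For $y\in\g_j$ the variable $y^{(m)}$ has \emph{conformal weight} $1-j+m$,
and $\mc W\{\Delta\}$ denotes the elements of $\mc W$ of weight $\Delta$.
The projection $\sharp$ extends to a homomorphism of differential algebras
$\pi:\mc V\to\mc V(\g^f)$.

A \emph{Lax operator} over $R$ is an element $\partial+zs+f+p$
with $p\in\g_{\geq-\frac12}\otimes R$.
For $U\in\g_{\geq\frac12}\otimes R$, the automorphism $\exp(\ad U)$
fixes $s$ and takes Lax operators to Lax operators.
The \emph{universal} Lax operator is $\mc L=\partial+zs+f+q$,
where $q\in\g_{\geq-\frac12}\otimes\mc V$ is defined by
$$
(y|q)=y\in\mc V\qquad(y\in\g_{\leq\frac12})\,.
$$

\begin{lemma}\label{lem:basic}
Let $g\in\g_{\geq\frac12}$ or $g\in\mc W$.
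\begin{enumerate}[(a)]
\item
We have $\delta_g\circ\rho=\delta_g$.
If $g,h\in\mc W$, then $\delta_gh\in\mc W[\lambda]$; hence $\mc W$ is a PVA.
\item
We have $\delta_gq=(\lambda+\ad\mc L)\nabla g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The differential ideal $\ker\rho$ is generated by the elements $m-(f|m)$, $m\in\g_{\geq1}$,
so the first claim amounts to $\delta_gm=0$.
For $g\in\g_{\geq\frac12}$ this holds because $\{g_\lambda m\}_z=[g,m]\in\g_{\geq\frac32}$,
and for $g\in\mc W$ it holds by skewsymmetry.
If $g,h\in\mc W$ and $n\in\g_{\geq\frac12}$, the Jacobi identity now gives
$$
\delta_n\rho\{g_\mu h\}_z
=\rho\{{\{n_\lambda g\}_z}_{\,\lambda+\mu}h\}_z+\rho\{g_\mu\{n_\lambda h\}_z\}_z=0\,,
$$
since the inner brackets have coefficients in $\ker\rho$.

(b) Define $Q\in\g\otimes\mc V(\g)$ by $(y|Q)=y$ for all $y\in\g$.
Equation \eqref{eq:affine} reads $\{a_\lambda Q\}_z=\lambda a+[Q+zs,a]$.
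By \eqref{eq:master}, $\{g_\lambda Q\}_z=(\lambda+\partial+\ad(Q+zs))\nabla g$.
Apply $\rho$, and use (a), $\rho Q=f+q$ and $\rho\nabla g=\nabla g$.
\end{proof}

\subsection{Generators and \texorpdfstring{$\lambda$}{lambda}-brackets for arbitrary
\texorpdfstring{$f$}{f}}\label{sec:general}

We bring $\mc L$ to normal form.
For $j=\frac12,1,\dots,d$ in turn, apply to the current operator $\partial+zs+f+p$ the automorphism
$$
\exp(\ad U_j)\,,\qquad U_j=Kp_{j-1}\in\g_j\otimes\mc V\,.
$$
This leaves the components of $p$ of degree less than $j-1$ unchanged,
and replaces $p_{j-1}$ by $p_{j-1}-[f,Kp_{j-1}]\in\g^e\otimes\mc V$.
Since $\g_{>d-1}\subset\g^e$, the composite $\gamma$ of these automorphisms satisfies
$$
\Lc:=\gamma\mc L=\partial+zs+f+r\,,\qquad r\in\g^e\otimes\mc V\,.
$$
Let $w:\mc V(\g^f)\to\mc V$ be the homomorphism of differential algebras with
$$
w(a)=(a|r)\qquad(a\in\g^f)\,.
$$
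As $\pi q$ is orthogonal to $[e,\g]$, we have $K\pi q=0$. Induction on $j$ then gives
\begin{equation}\label{eq:piw}
\pi U_j=0\,,\qquad\pi r=\pi q\,,\qquad\pi\circ w=\mathrm{id}\,.
\end{equation}

The first of our two lemmas says that Lemma \ref{lem:basic}(b) survives the passage to $\Lc$.

\begin{lemma}\label{lem:var}
If $g\in\g_{\geq\frac12}$ or $g\in\mc W$, then
$$
\delta_gr=(\lambda+\ad\Lc)Z
\qquad\text{for some }Z\in\gamma(\nabla g)+\g_{\geq\frac12}\otimes\mc V[\lambda]\,.
$$
\end{lemma}
\begin{proof}
Adjoin to $\mc V[\lambda]$ an element $\varepsilon$
with $\varepsilon^2=0$ and $\varepsilon'=\lambda\varepsilon$.
Then $\Phi=1+\varepsilon\delta_g:\mc V\to\mc V[\lambda,\varepsilon]$
is a homomorphism of differential algebras,
and Lemma \ref{lem:basic}(b) reads $\Phi\mc L=\mc L+[\mc L,\varepsilon\nabla g]$.
For $U\in\g_{\geq\frac12}\otimes\mc V$, the derivative of the exponential is given by
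$$
\exp(\ad\Phi U)=(1+\ad(\varepsilon Y))\exp(\ad U)\,,\qquad
Y=\sum_{k\geq0}\frac{(\ad U)^k\delta_gU}{(k+1)!}\in\g_{\geq\frac12}\otimes\mc V[\lambda]\,.
$$
Hence, if $\Phi\mc M=\mc M+[\mc M,\varepsilon X]$ and $\mc M_1=\exp(\ad U)\mc M$, then
$$
\Phi\mc M_1=\mc M_1+\big[\mc M_1,\varepsilon\big(\exp(\ad U)X-Y\big)\big]\,.
$$
Apply this to $U=U_{\frac12},\dots,U_d$ in turn.
\end{proof}

Write $\lambda+\ad\Lc=\ad f+M$ on $\g\otimes\mc V[\lambda]$, where
$$
M=\lambda+\partial+\ad(r+zs)\,.
$$

\begin{lemma}\label{lem:linear}
If $Z\in\g\otimes\mc V[\lambda]$ and $(\ad f+M)Z\in\g^e\otimes\mc V[\lambda]$, then
$$
Z=Z^\sharp-KMZ=\sum_{k\geq0}(-KM)^kZ^\sharp\,,
$$
and the sum is finite.
\end{lemma}
\begin{proof}
Apply $K$ and use \eqref{eq:K} to get the first equality.
The operator $KM$ raises degrees by at least $1$, so it is nilpotent.
\end{proof}

\begin{theorem}\phantomsection\label{thm:general}
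\begin{enumerate}[(a)]
\item
The map $w$ is an isomorphism of $\mc V(\g^f)$ onto $\mc W$, with inverse $\pi|_{\mc W}$.
\item
For $g\in\mc W$ there is a unique $Z\in\g\otimes\mc V[\lambda]$ such that
$Z^\sharp=w(\nabla\pi g)$ and $(\ad f+M)Z\in\g^e\otimes\mc V[\lambda]$.
It satisfies $\delta_gr=(\ad f+M)Z$.
In particular, for $a,b\in\g^f$,
\begin{equation}\label{eq:series}
\{w(a)_\lambda w(b)\}_{z,\rho}=(b|MZ)\,,\qquad
Z=a-KMZ=\sum_{k\geq0}(-KM)^ka\,.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Note that $\delta_gr$ always lies in $\g^e\otimes\mc V[\lambda]$, because $r\in\g^e\otimes\mc V$.

(a) For $g=n\in\g_{\geq\frac12}$, the element $Z$ of Lemma \ref{lem:var}
lies in $\g_{\geq\frac12}\otimes\mc V[\lambda]$.
So $Z^\sharp=0$, and $Z=0$ by Lemma \ref{lem:linear}.
Thus $\delta_nr=0$, and $w$ takes values in $\mc W$.

By \eqref{eq:piw} it remains to show that $h=w(\pi h)$ for $h\in\mc W$.
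For a Lax operator $\mc M=\partial+zs+f+p$ over $R$, let $h\mapsto h(\mc M)$
be the homomorphism of differential algebras $\mc V\to R$ which sends $q$ to $p$.
Then $h(\mc L)=h$ and $h(\Lc)=w(\pi h)$.
Let $\mc M_t=\exp(t\ad U)\mc M$,
where $U=\sum_in_i\otimes c_i\in\g_{\geq\frac12}\otimes R$.
For $h\in\mc V$ write $\delta_{n_i}h=\sum_kh_{ik}\lambda^k$. Then
$$
\frac{d}{dt}h(\mc M_t)=-\sum_{i,k}h_{ik}(\mc M_t)\,c_i^{(k)}\,.
$$
Indeed, as functions of $h$, both sides obey the Leibniz rule and commute with $\partial$,
and on $q$ both give $[U,\mc M_t]$, by Lemma \ref{lem:basic}(b).
For $h\in\mc W$ the right side vanishes, so $h(\mc M_1)=h(\mc M_0)$.
Applying this to each factor of $\gamma$, we get $h(\Lc)=h(\mc L)$.

(b) Take $Z$ from Lemma \ref{lem:var}, and apply the homomorphism $\sigma=w\circ\pi$.
By (a) and Lemma \ref{lem:basic}(a), $\sigma$ fixes $r$ and $\delta_gr$,
so $\delta_gr=(\ad f+M)\sigma Z$.
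By \eqref{eq:piw} it kills all the $U_j$, so
$$
(\sigma Z)^\sharp=w(\pi\nabla g)^\sharp=w(\nabla\pi g)\,.
$$
For the last equality, compute $\nabla$ in a basis adapted to $\g^f\oplus[e,\g]$.
Thus $\sigma Z$ has the required properties, and it is unique by Lemma \ref{lem:linear}.
For $g=w(a)$ we have $\nabla\pi g=a$. Pairing with $b\in[f,\g]^\perp$ gives \eqref{eq:series}.
\end{proof}

If $a\in\g^f_0=\g^e_0$, then $Ma\in\g^e\otimes\mc V[\lambda]$, so $Z=a$ in \eqref{eq:series}.
Therefore
\begin{equation}\label{eq:current}
\{w(a)_\lambda w(b)\}_{z,\rho}=w([a,b])+(a|b)\lambda+z(s|[a,b])
\qquad(a\in\g^f_0,\ b\in\g^f)\,.
\end{equation}

\subsection{The Virasoro element}

Following \cite{DSKV13}, take dual bases $\{b_j\}$, $\{b^j\}$ of $\g_0$ and put
\begin{equation}\label{eq:L}
L=f+x'+\frac12\sum_jb_jb^j+\sum_kv^k[f,v_k]+\frac12\sum_kv^kv_k'\,\in\mc V\,.
\end{equation}

\begin{proposition}\label{prop:L}
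We have $L=w(f)+\frac12\sum_iw(a_i)w(a^i)$. For $a\in\g^f_{1-\Delta}$,
\begin{align}
\{L_\lambda w(a)\}_{z,\rho}
&=(\partial+\Delta\lambda)w(a)-\tfrac12(e|a)\lambda^3+z\Delta(s|a)\lambda\,,\label{eq:Lw}\\
\{L_\lambda L\}_{z,\rho}
&=(\partial+2\lambda)L-(x|x)\lambda^3+2z(s|f)\lambda\,.\label{eq:LL}
\end{align}
\end{proposition}
\begin{proof}
We can write $L=\frac12(f+q|f+q)+(x|q)'+\frac12\sum_kv^kv_k'$.
For $n\in\g_j$, $j\geq\frac12$, we have $\delta_nq=\lambda n+[f+q,n]$.
So $\delta_n$ maps the first two terms together to $(\lambda-j(\lambda+\partial))\rho(n)$.
This is $\frac12(\lambda-\partial)n$ if $j=\frac12$, and $0$ otherwise.
Since $\delta_nv=(f|[n,v])$ for $v\in\g_{\frac12}$,
the third term is mapped to $\frac12(\partial-\lambda)n$ if $j=\frac12$, and to $0$ otherwise.
Hence $L\in\mc W$.
As $\pi L=f+\frac12\sum_ia_ia^i$, the first claim follows from Theorem \ref{thm:general}(a).

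Now let $Z=f+zs+r-\lambda x-\frac12\lambda^2e$. Then $Z^\sharp=f+r_0=w(\nabla\pi L)$.
The operator $\ad f+M$ maps
\begin{gather*}
f+zs+r\mapsto\lambda f+(\lambda+\partial)(r+zs)\,,\\
x\mapsto\lambda x+f-[x,r+zs]\,,\qquad e\mapsto\lambda e-2x\,.
\end{gather*}
So it maps $Z$ to $(\partial+\lambda+\lambda\ad x)(r+zs)-\frac12\lambda^3e$,
which lies in $\g^e\otimes\mc V[\lambda]$.
By Theorem \ref{thm:general}(b) this is $\delta_Lr$, and pairing with $a$ gives \eqref{eq:Lw}.
Equation \eqref{eq:LL} follows from \eqref{eq:Lw} and the first claim by the Leibniz rule.
\end{proof}

\subsection{The case \texorpdfstring{$d=1$}{d=1}}

Minimal and short nilpotents both have $d=1$. In this case $\mf{sl}_2$-theory gives
$$
K=\ad e\ \text{ on }\g_{-\frac12}\,,\qquad K=\tfrac12\ad e\ \text{ on }\g_{-1}\oplus\g_0\,.
$$
Put $N=\ad r_0$, $D=\lambda+\partial+N$ and $T=r_1+zs$, so that
$$
M=D+\ad r_{\frac12}+\ad T\,.
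$$
Since $r_0\in\g^e_0\otimes\mc V$, the operators $N$ and $D$ preserve degrees
and commute with $\ad e$. Moreover, $N$ is a skew-adjoint derivation.
We return from this notation to the generators by means of
\begin{equation}\label{eq:dict}
\begin{gathered}
(Nu|v)=(r_0|[u,v])=w([u,v]^\sharp)\qquad(u\in\g_{-j},\ v\in\g_j)\,,\\
(T|y)=w(y)+z(s|y)\qquad(y\in\g_{-1})\,.
\end{gathered}
\end{equation}

\section{The case of a minimal nilpotent element}

\subsection{Setup}

Let $f$ be minimal. Then $\g^f=\g^f_0\oplus\g_{-\frac12}\oplus\mb Ff$,
and after rescaling $z$ we may take $s=e$.
On $\g_{-\frac12}$ we have the $N$-invariant skewsymmetric form
$\omega_-(u,u_1)=(e|[u,u_1])=([e,u]|u_1)$.
From $(e|f)=2(x|x)$ and $u=\sum_k(u|v^k)[f,v_k]$ we get
\begin{equation}\label{eq:omega}
[u,u_1]=\frac{\omega_-(u,u_1)}{2(x|x)}f\,,\qquad
\omega_-(u,u_1)=\sum_k(u|v^k)(u_1|v_k)\,.
\end{equation}

\subsection{Generators for minimal \texorpdfstring{$f$}{f}}

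\begin{theorem}[{\cite[Thm.~4.2]{DSKV14}}]\label{thm:mingen}
For $a\in\g^f_0$ and $u\in\g_{-\frac12}$, the elements $w(a)$ and $w(u)$ are, respectively,
\begin{align*}
\varphi(a)&=a+\frac12\sum_k[a,v_k]v^k\,,\\
\psi(u)&=u+\frac13\sum_{h,k}[[u,v_h],v_k]v^hv^k+\sum_k[u,v_k]v^k+\partial[e,u]\,,
\end{align*}
while $w(f)=\tilde L:=L-\frac12\sum_i\varphi(a_i)\varphi(a^i)$.
The differential algebra $\mc W$ is freely generated by $L$
and the images of bases under $\varphi$ and $\psi$.
These two maps are bijections onto $\mc W\{1\}$ and $\mc W\{\frac32\}$.
\end{theorem}
\begin{proof}
The first step of the normalization uses
$U=Kq_{-\frac12}=[e,q_{-\frac12}]=\sum_kv_k\otimes v^k$, for which $[U,f]=-q_{-\frac12}$.
It produces the operator with $p_{-\frac12}=0$ and
$$
p_0=q_0+\tfrac12[U,q_{-\frac12}]\,,\qquad
p_{\frac12}=q_{\frac12}-U'+[U,q_0]+\big(\tfrac12-\tfrac16\big)[U,[U,q_{-\frac12}]]\,.
$$
The second step adds to $p_0$ the element $[U_1,f]$, which is orthogonal to $\g^f$,
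and leaves $p_{\frac12}$ unchanged.
So $w(a)=(a|p_0)$ and $w(u)=(u|p_{\frac12})$.
By invariance of the form and $(u|U)=-[e,u]$, these are $\varphi(a)$ and $\psi(u)$.
The rest follows from Theorem \ref{thm:general}(a) and Proposition \ref{prop:L},
since $\varphi(a)$, $\psi(u)$, $L$ are homogeneous of weights $1$, $\frac32$, $2$.
\end{proof}

\subsection{\texorpdfstring{$\lambda$}{lambda}-brackets for minimal \texorpdfstring{$f$}{f}}

\begin{theorem}[{\cite[Thm.~4.4]{DSKV14}}]\label{thm:min}
For $a,b\in\g^f_0$ and $u,u_1\in\g_{-\frac12}$,
the $\lambda$-brackets of the generators are those of Table \ref{tab:min}, where
\begin{equation}\label{eq:min}
\begin{split}
\{\psi(u)_\lambda\psi(u_1)\}_{z,\rho}
={}&\sum_k\varphi([u,v^k]^\sharp)\varphi([u_1,v_k]^\sharp)
+(\partial+2\lambda)\varphi([u,[e,u_1]]^\sharp)\\
&+\omega_-(u,u_1)\Big(\frac{\tilde L}{2(x|x)}-\lambda^2+z\Big)\,.
\end{split}
\end{equation}
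For every $z$, the element $L$ is an energy-momentum element,
and $\varphi(a)$, $\psi(u)$ are primary of weights $1$, $\frac32$.
\end{theorem}

\begin{table}[H]
\caption{The brackets for minimal $f$}\label{tab:min}
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c||c|c|c}
$\{\cdot\,_\lambda\,\cdot\}_{z,\rho}$ & $L$ & $\varphi(b)$ & $\psi(u_1)$\\
\hline\hline
$L$ & $(\partial+2\lambda)L+(x|x)(4z\lambda-\lambda^3)$
& $(\partial+\lambda)\varphi(b)$ & $(\partial+\frac32\lambda)\psi(u_1)$\\
\hline
$\varphi(a)$ & $\lambda\varphi(a)$ & $\varphi([a,b])+(a|b)\lambda$ & $\psi([a,u_1])$\\
\hline
$\psi(u)$ & $(\frac12\partial+\frac32\lambda)\psi(u)$ & $\psi([u,b])$ & \eqref{eq:min}
\end{tabular}
\end{table}

\begin{proof}
All entries but the last follow from \eqref{eq:current}, Proposition \ref{prop:L} and skewsymmetry.
They show that the generators $\varphi(a)$ and $\psi(u)$ are primary,
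and that $L+2z(x|x)$ is an eigenvector. Hence $L$ is an energy-momentum element.

For the last entry, solve $Z=u-KMZ$ degree by degree.
In degrees up to $\frac12$ the non-zero components are
$Z_{-\frac12}=u$ and $Z_{\frac12}=-[e,Du]$.
Hence $(MZ)_{\frac12}=[T,u]-[e,D^2u]$, and \eqref{eq:series} becomes
\begin{equation}\label{eq:mincompact}
\{\psi(u)_\lambda\psi(u_1)\}_{z,\rho}=(T|[u,u_1])-\omega_-(D^2u,u_1)\,.
\end{equation}
This is \eqref{eq:min}.
Indeed, $D^2u=\lambda^2u+(\partial+2\lambda)Nu+N^2u$, and by \eqref{eq:dict} and \eqref{eq:omega},
\begin{align*}
(T|[u,u_1])&=\omega_-(u,u_1)\Big(\frac{\tilde L}{2(x|x)}+z\Big)\,,\\
-\omega_-(Nu,u_1)&=(Nu|[e,u_1])=\varphi([u,[e,u_1]]^\sharp)\,,\\
-\omega_-(N^2u,u_1)&=\omega_-(Nu,Nu_1)
=\sum_k\varphi([u,v^k]^\sharp)\varphi([u_1,v_k]^\sharp)\,.\qedhere
\end{align*}
\end{proof}

\begin{remark}
For minimal $f$, cohomological derivations are in \cite{KW04} (quantum case)
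and \cite{Suh13} (classical case).
\end{remark}

\section{The case of a short nilpotent element}

\subsection{Setup}

Let $f$ be short and let $s\in\g_1$ be arbitrary. Then $\g^f=\g^f_0\oplus\g_{-1}$.
The Jordan product on $\g_{-1}$ is $u\circ u_1=[[e,u],u_1]$.
It is commutative, because $[u,u_1]=0$.
Applying $(\ad e)^3$ to the latter equality, we see that
\begin{equation}\label{eq:inf}
[[e,u],[e,u_1]]\in\g^e_0=\g^f_0\,.
\end{equation}
Let $\{u_k\}$, $\{u^k\}$ be dual bases of $\g_{-1}$ and $\g_1$.
Then $\{-\frac12[e,u_k]\}$ and $\{[f,u^k]\}$ are dual bases of $[e,\g_{-1}]=[f,\g_1]$,
so the tensor $\sum_k[f,u^k]\otimes[e,u_k]$ is symmetric.

\subsection{Generators for short \texorpdfstring{$f$}{f}}

\begin{theorem}[{\cite[Thm.~5.2]{DSKV14}}]\label{thm:shortgen}
We have $w(a)=a$ for $a\in\g^f_0$. For $u\in\g_{-1}$, the element $w(u)$ is
$$
\psi(u)=u-\frac12\sum_k[u,u^k][e,u_k]-\frac18\sum_k[f,u^k][e,u\circ u_k]+\frac12\partial[e,u]\,.
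$$
The differential algebra $\mc W$ is freely generated by the $a_i$ and the $\psi(u_k)$.
Moreover, $\mc W\{1\}=\g^f_0$ and
$\mc W\{2\}=\psi(\g_{-1})\oplus\partial\g^f_0\oplus S^2\g^f_0$.
\end{theorem}
\begin{proof}
The normalization has a single step, with $U=\frac12[e,q_0]$.
For $y\in\g_{-1}$ we have $(y|U)=-\frac12[e,y]$, so $U=-\frac12\sum_ku^k\otimes[e,u_k]$.
We obtain
$$
r_0=q_0-[f,U]\,,\qquad r_1=q_1-U'+[U,q_0]-\tfrac12[U,[f,U]]\,.
$$
Therefore $w(a)=a$, and
$$
w(u)=u+\tfrac12\partial[e,u]+([u,U]|q_0)-\tfrac12([[f,U],u]|U)\,.
$$
This equals $\psi(u)$: in the last term use
$[f,U]=-\frac12\sum_k[e,u_k]\otimes[f,u^k]$, which holds by the symmetry noted above.
The rest follows from Theorem \ref{thm:general}(a), since $\psi(u)$ is homogeneous of weight $2$.
\end{proof}

\subsection{\texorpdfstring{$\lambda$}{lambda}-brackets for short \texorpdfstring{$f$}{f}}

In the next theorem and its proof, $u$ and $u_1$ are arbitrary elements of $\g_{-1}$.

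\begin{theorem}[{\cite[Thm.~5.4]{DSKV14}}]\label{thm:short}
For $a,b\in\g^f_0$, the $\lambda$-brackets of the generators are those of Table \ref{tab:short}, where
\begin{equation}\label{eq:short}
\begin{split}
\{\psi(u)&{}_\lambda\psi(u_1)\}_{z,\rho}
=\frac12\sum_k\Big(\psi(u\circ u_k)[u_1,u^k]^\sharp-\psi(u_1\circ u_k)[u,u^k]^\sharp\Big)\\
&-\frac12(\partial+2\lambda)\psi(u\circ u_1)
+\frac14\sum_{h,k}[[e,u_h],[e,u_k]][u,u^h]^\sharp[u_1,u^k]^\sharp\\
&+\frac14(\partial+2\lambda)\sum_k[[e,u],[e,u_k]][u_1,u^k]^\sharp\\
&+\frac14\sum_k[[e,u_1],[e,u_k]](\partial+\lambda)[u,u^k]^\sharp\\
&-\frac14(3\lambda^2+3\lambda\partial+\partial^2)[[e,u],[e,u_1]]
+\frac14(e|u\circ u_1)\lambda^3\\
&+\frac z2\Big([[e,u],[s,u_1]]^\sharp-[[e,u_1],[s,u]]^\sharp\Big)-z(s|u\circ u_1)\lambda\,.
\end{split}
\end{equation}
Furthermore, $L=\psi(f)+\frac12\sum_ia_ia^i$, $\{L_\lambda a\}_{z,\rho}=(\partial+\lambda)a$, and
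\begin{equation}\label{eq:shortL}
\{L_\lambda\psi(u)\}_{z,\rho}=(\partial+2\lambda)\psi(u)-\tfrac12(e|u)\lambda^3+2z(s|u)\lambda\,.
\end{equation}
\end{theorem}

\begin{table}[H]
\caption{The brackets for short $f$}\label{tab:short}
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c||c|c}
$\{\cdot\,_\lambda\,\cdot\}_{z,\rho}$ & $b$ & $\psi(u_1)$\\
\hline\hline
$a$ & $[a,b]+(a|b)\lambda$ & $\psi([a,u_1])+z(s|[a,u_1])$\\
\hline
$\psi(u)$ & $\psi([u,b])+z(s|[u,b])$ & \eqref{eq:short}
\end{tabular}
\end{table}

\begin{proof}
Everything except \eqref{eq:short} follows from \eqref{eq:current},
Proposition \ref{prop:L} and skewsymmetry.
Now $M=D+\ad T$, and the solution of $Z=u-KMZ$ has components
$$
Z_{-1}=u\,,\qquad Z_0=-\tfrac12[e,Du]\,,\qquad
Z_1=\tfrac14[e,[e,D^2u]]-\tfrac12[T,[e,u]]\,,
$$
where we used $[e,T]=0$. We must pair $(MZ)_1=DZ_1+[T,Z_0]$ with $u_1$.
By invariance of the form, $(y_1|[v,[e,y]])=(v|y\circ y_1)$ for $y,y_1$ of degree $-1$
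and $v$ of degree $1$, and $(u_1|DX)=(\lambda+\partial)(u_1|X)-(Nu_1|X)$.
So \eqref{eq:series} becomes
\begin{equation}\label{eq:shortcompact}
\begin{split}
\{\psi(u)_\lambda\psi(u_1)\}_{z,\rho}
={}&\tfrac14(e|D^3u\circ u_1)-\tfrac12(\partial+2\lambda)(T|u\circ u_1)\\
&+\tfrac12(T|u\circ Nu_1-Nu\circ u_1)\,.
\end{split}
\end{equation}

It remains to rewrite this in the form \eqref{eq:short}.
By \eqref{eq:dict}, $Nu=\sum_ku_k\otimes[u,u^k]^\sharp$.
Hence the $T$-terms of \eqref{eq:shortcompact} give the terms of \eqref{eq:short} containing $\psi$.
They also give the terms containing $z$, because
$$
(s|u\circ Nu_1)=(s|[N[e,u_1],u])=-[[e,u_1],[s,u]]^\sharp\,.
$$
For the first term of \eqref{eq:shortcompact}, expand
$$
D^3u=\lambda^3u+(3\lambda^2+3\lambda\partial+\partial^2)Nu
+(\partial+2\lambda)N^2u+N(\partial+\lambda)Nu+N^3u\,.
$$
The form $(e|y\circ y_1)=-([e,y]|[e,y_1])$ is $N$-invariant, and
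$$
(e|Ny\circ y_1)=-C(y,y_1)\,,\qquad C(y,y_1):=(r_0|[[e,y],[e,y_1]])\,.
$$
Here $C$ is skewsymmetric and $\mc V[\lambda]$-bilinear.
By \eqref{eq:inf}, for $y,y_1\in\g_{-1}$ its value is the generator $[[e,y],[e,y_1]]$ of $\mc W$.
Thus
\begin{align*}
(e|D^3u\circ u_1)={}&(e|u\circ u_1)\lambda^3-(3\lambda^2+3\lambda\partial+\partial^2)C(u,u_1)
+(\partial+2\lambda)C(u,Nu_1)\\
&+C(u_1,(\partial+\lambda)Nu)+C(Nu,Nu_1)\,.
\end{align*}
After division by $4$, these are the five remaining terms of \eqref{eq:short}.
\end{proof}

\begin{remark}
In the statement of \cite[Thm.~5.4]{DSKV14} the last term of \eqref{eq:shortL}
is printed as $z(s|u)\lambda$.
This is a misprint: the factor $2$ is present in the proof given there,
and it is forced by \eqref{eq:LL} when $u=f$.
\end{remark}

\end{document}
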